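\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of Distributional Hardness\\ Against Preconditioned Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sparse linear regression with correlated Gaussian covariates, a change of basis can often repair the Lasso. Kelner, Koehler, Meka and Rohatgi gave a covariance matrix and a distribution over polylogarithmically sparse signals for which it cannot: given a sublinear number of samples, every invertible preconditioner fails with high probability. For rectangular preconditioners of bounded width, they obtained failure probability $1/2-o(1)$.

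We prove both theorems by one short argument, whose only imported ingredient is the standard bound on the singular values of a Gaussian matrix. The conclusion is also stronger. Preconditioners of every width fail with high probability, on $O(\log n)$-sparse signals in dimension $n$, even with $0.99n$ samples. The main idea is to choose the direction of improvement so that only the columns of the preconditioner orthogonal to the signal matter. A first moment computation then bounds their total weight.
\end{abstract}

\section{Introduction}

In noiseless sparse linear regression (SLR) with Gaussian design, we know a positive-definite matrix $\Sigma\in\RR^{n\times n}$. We observe a matrix $X$ with $m$ independent rows $X_i\sim N(0,\Sigma)$, along with $y=Xw^*$ for an unknown $k$-sparse signal $w^*$. Exhaustive search finds $w^*$ from $O(k\log n)$ samples. For ill-conditioned $\Sigma$, efficient algorithms are believed to need far more. One way to support this belief is to exhibit a covariance matrix and a signal distribution that defeat a whole class of algorithms.

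Kelner, Koehler, Meka and Rohatgi \cite{KKMR22} did this for the class of Preconditioned Lasso programs. Their proof is long. In this paper we replace it with three short lemmas and an explicit direction of improvement.

\subsection{The Preconditioned Lasso}

A \emph{preconditioner} is a matrix $S\in\RR^{n\times L}$ with $\ker(S^T)=\{0\}$, and we call $L$ its width. It may depend on $\Sigma$ and on the signal distribution, but not on the samples. The $S$-\emph{preconditioned Lasso} \cite{KKMR21} is the program
\begin{equation}\label{eq:lasso}
\hat w\in\argmin_{w\in\RR^n:\,Xw=y}\norm{S^Tw}_1 .
\end{equation}
As in \cite{KKMR22}, the program \emph{fails} if some feasible point has strictly smaller objective value than $w^*$. The first lower bound for this class \cite{KKMR21} chose the signal after seeing $S$. The main results of \cite{KKMR22} fix a signal distribution first.

\begin{theorem}[Theorems 6.3 and 6.10 of \cite{KKMR22}]\label{thm:prior}
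Let $n$ be large and $k\ge\log^8n$. Each of the following holds for some $\Sigma$ of condition number $\poly(n)$, not depending on $k$, and some signal distribution $\mathcal D$.
\begin{enumerate}
\item[(a)] The signals are $O(k\log^9n)$-sparse. If $S$ is invertible and $m\le n/7$, then with probability $1-O(n^{-50})$ over $w^*\sim\mathcal D$, Program~\eqref{eq:lasso} recovers $w^*$ with probability at most $e^{-\Omega(m)}$ over $X$.
\item[(b)] The signals are $k\log^4n$-sparse. If $S$ has width less than $\exp(ck/\log^6n-\log n)$, for a constant $c>0$, and $m\le n/5$, then with probability at least $1/2-O(1/\log n)$ over $w^*\sim\mathcal D$, Program~\eqref{eq:lasso} recovers $w^*$ with probability at most $8m/(3n)+e^{-\Omega(m)}$ over $X$.
\end{enumerate}
\end{theorem}

\subsection{Main Results}

We prove one theorem that contains both parts of Theorem~\ref{thm:prior}.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]\label{thm:intro}
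Fix $\gamma\in(0,1)$ and $\ell\ge1$. For all large $n$, there are a covariance matrix $\Sigma$ of condition number $\poly(n)$ and a distribution $\mathcal D$ over $O(\log n)$-sparse signals such that the following holds. For a preconditioner of any width, with probability $1-O(n^{-\ell})$ over $w^*\sim\mathcal D$, the preconditioned Lasso with at most $(1-\gamma)n$ samples fails with probability $1-e^{-\Omega(n)}$.
\end{theorem}

Taking $\gamma=1/2$ and $\ell=50$ gives Theorem~\ref{thm:prior}, for all $k$ at once. In particular, neither the factor $1/2$ nor the width bound in part (b) is needed. The range of $m$ is essentially optimal, because $n$ samples determine $w^*$.

\subsection{Key Technique: Columns Orthogonal to the Signal}

The proof in \cite{KKMR22} divides preconditioners into two types according to certain compatibility coefficients, and defeats each type by a different mechanism. For rectangular preconditioners the two mechanisms use different signals, which is the source of the factor $1/2$.

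We use one mechanism. Near $w^*$, the columns of $S$ that are not orthogonal to $w^*$ contribute a linear function to the objective. However many and however large they are, a single linear constraint takes care of them. For the remaining columns we prove one inequality, Lemma~\ref{lem:structure}, which holds for every $S$. This removes the case distinction, the compatibility coefficients and the three projection lemmas of \cite{KKMR22}. It also removes the need to bound the density of the kernel, or the least singular value, of a sparse random matrix.

\paragraph{Erasure-robustness.} We keep the central notion of \cite{KKMR22}: a sparse matrix that, after any few rows are erased, still determines every sparse vector outside a small set of coordinates. That paper establishes the property through a bounded intersection condition, density amplification and a recursive summation of approximate solutions. Lemma~\ref{lem:erasure} derives it from expansion alone, in two paragraphs. This also reproves the compressed sensing result of \cite{KKMR22}; see Theorem~\ref{thm:bernoulli}.

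\subsection{Related Work}

\paragraph{Lower bounds for SLR.} The closest work is \cite{KKMR22}, and we know of no other proof of Theorem~\ref{thm:prior}. Our instance is a variant of theirs, and we reuse several ideas. Precision matrices of the form $M^TM+\epsilon^2I$, the distinction between sparse and dense columns, and interpolation of the responses from a large subspace come from \cite{KKMR21}. Erasure-robustness, signals that combine random rows of $M$ with a small sparse vector, and the anti-concentration step in Lemma~\ref{lem:structure} come from \cite{KKMR22}. We do not assume any result of either paper.

Later work gives low-degree evidence that efficient algorithms need about $k^2$ samples \cite{BDT24,KKMR24}. In the other direction, \cite{CMS25} shows that small prediction error can be achieved efficiently when the support of the signal is uniformly random. It also proves an incomparable lower bound for a different notion of preconditioner.

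\paragraph{Expanders under deletions.} Restoring expansion by discarding an extremal non-expanding set is a known device. It appears as the closure operation in proof complexity \cite{AR01,AHI05} and as expander pruning in graph algorithms \cite{SW19}. Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS08} showed that expanders preserve the $\ell_1$ norms of sparse vectors. Lemma~\ref{lem:erasure} combines these two ideas.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:erasure} treats erasure-robustness. Section~\ref{sec:structure} defines the hard instance and proves the structure lemma, and Section~\ref{sec:failure} deduces Theorem~\ref{thm:intro}.

\section{Technical Overview}\label{sec:overview}

\paragraph{The direction of improvement.} Let $s_1,\dots,s_L$ be the columns of $S$, and let $J$ index those orthogonal to $w^*$. We move a small step from $w^*$ towards another feasible point $v$. If $v$ satisfies one linear constraint, then the objective changes at the rate
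\[
-\norm{S^Tw^*}_1+\sum_{j\in J}|\ip{s_j}{v}| .
\]
So we want $v$ to be tiny, and the columns in $J$ to be at most polynomially larger than $\norm{S^Tw^*}_1$ on the support of $v$.

\paragraph{A tiny feasible point.} Stack a sparse matrix $M$ with few rows on top of $\epsilon I$, and call the result $A$. We take $\Sigma=(A^TA)^{-1}$ and let $w^*$ be a random combination of $O(\log n)$ rows of $A$. The responses then have variance $O(\log n)$, while the covariates have variance $\epsilon^{-2}$ in every direction of $\ker M$. Hence any fixed subspace of $\ker M$ of dimension well above $m$ is likely to contain a feasible point of norm about $\epsilon$.

\paragraph{The columns in $J$.} Set aside the small fraction of rows $A_a$ for which $\norm{S^TA_a}_1$ is largest. The signal probably uses one of them, so $\norm{S^Tw^*}_1$ bounds $\norm{S^TA_a}_1$ for all other rows, up to a polynomial factor. Outside a small set of coordinates, these other rows control every column of $S$. If the column is sparse, the rows of $M$ control it, by erasure-robustness. If it is dense, the rows of $\epsilon I$ control it at a loss of $1/\epsilon$. But a dense column lies in $J$ with probability at most $\epsilon$, so this loss cancels in expectation.

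\section{Preliminaries}\label{sec:prelim}

We write $M_a$ for row $a$ of a matrix $M$, viewed as a vector, and $M_U$ for the submatrix formed by the rows in $U$. Likewise $x_U$ is the restriction of a vector $x$ to $U$, and $U^c$ is the complement of $U$. A vector is $\tau$-sparse if it has at most $\tau$ nonzero entries. Logarithms are natural.

\begin{theorem}[Corollary 5.35 in \cite{Ver12}]\label{thm:rmt}
Let $G$ be a $q\times m$ matrix with independent $N(0,1)$ entries, where $q\ge m$, and let $h>0$. With probability at least $1-2e^{-h^2/2}$, all $m$ singular values of $G$ lie between $\sqrt q-\sqrt m-h$ and $\sqrt q+\sqrt m+h$.
\end{theorem}

\section{Erasure-Robustness via Pruning}\label{sec:erasure}

Let $M$ be an $r\times n$ matrix with nonnegative integer entries. For $T\subseteq[n]$, write
\[
N(T)=\{a\in[r]: M_{ai}>0\text{ for some }i\in T\}.
\]

\begin{definition}
For $d,\tau>0$, we call $M$ a $(d,\tau)$-\emph{expander} if every column sums to at most $8d$, and $|N(T)|\ge6d|T|$ whenever $|T|\le2\tau$.
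\end{definition}

\subsection{Expansion Suffices}

\begin{lemma}[Erasure-robustness]\label{lem:erasure}
Let $M$ be a $(d,\tau)$-expander, and let $B\subseteq[r]$ with $|B|\le d\tau$. There is a set $C\subseteq[n]$ with $|C|\le|B|/d$ such that every $\tau$-sparse $x\in\RR^n$ satisfies
\[
2d\,\norm{x_{C^c}}_1\le\norm{M_{B^c}x}_1 .
\]
\end{lemma}

\begin{proof}
Let $C$ maximize $\phi(C)=5d|C|-|N(C)\setminus B|$ among sets of size at most $2\tau$. By expansion, $0=\phi(\emptyset)\le\phi(C)\le|B|-d|C|$, so $|C|\le|B|/d\le\tau$. Let $R=[r]\setminus(B\cup N(C))$. If $T\subseteq C^c$ and $|T|\le\tau$, then $\phi(C\cup T)\le\phi(C)$, which says exactly that
\begin{equation}\label{eq:pruned}
|N(T)\cap R|\ge5d|T| .
\end{equation}

We show that $\norm{M_Rx}_1\ge2d\norm{x_{C^c}}_1$. The rows in $R$ vanish on $C$, so we may assume $x_C=0$. Let $\mu_a=\max\{|x_i|:M_{ai}>0\}$, with $\mu_a=0$ for a zero row. Let $T_\lambda=\{i:|x_i|>\lambda\}$ for $\lambda>0$. Then $\mu_a>\lambda$ if and only if $a\in N(T_\lambda)$, so \eqref{eq:pruned} gives
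\[
\sum_{a\in R}\mu_a=\int_0^\infty|N(T_\lambda)\cap R|\,\mathrm d\lambda\ \ge\ 5d\int_0^\infty|T_\lambda|\,\mathrm d\lambda=5d\norm{x}_1 .
\]
By the triangle inequality, $|\ip{M_a}{x}|\ge2\mu_a-\sum_iM_{ai}|x_i|$. Summing over $a\in R$ and using the bound on column sums, we get $\norm{M_Rx}_1\ge10d\norm{x}_1-8d\norm{x}_1$.
\end{proof}

\subsection{Random Expanders}

The matrix for our lower bound comes from the usual union bound.

\begin{lemma}[Folklore]\label{lem:exists}
Fix $\gamma\in(0,1)$, let $n$ be large, and set
\[
r=\lceil\gamma n/4\rceil,\qquad\Delta=\lceil32/\gamma\rceil,\qquad\tau=\lfloor\gamma^2n/10^7\rfloor .
\]
There is an $r\times n$ matrix $M$ that is a $(1,\tau)$-expander and whose rows each sum to at most $\Delta$.
\end{lemma}

\begin{proof}
Since $8n\le r\Delta$, we can draw a uniformly random injection $[n]\times[8]\to[r]\times[\Delta]$. Let $M_{ai}$ count the elements of $\{i\}\times[8]$ sent into $\{a\}\times[\Delta]$. Columns sum to $8$ and rows sum to at most $\Delta$. If $|T|=j\le2\tau$ and $|N(T)|<6j$, then $N(T)$ lies in some set $U$ of $6j\le r$ rows. For fixed $T$ and $U$ this has probability at most $(6j/r)^{8j}$. So expansion fails with probability at most
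\[
\sum_{j=1}^{2\tau}\binom nj\binom r{6j}\Big(\frac{6j}r\Big)^{8j}
\le\sum_{j=1}^{2\tau}\Big(\frac{36e^7nj}{r^2}\Big)^j\le\sum_{j\ge1}3^{-j}<1 .
\]
Here we used $\binom ab\le(ea/b)^b$, then $36e^7<40000$ and $nj/r^2\le32/10^7$.
\end{proof}

The next theorem is not used in the lower bound. We include it because it implies the remaining result of \cite{KKMR22}, their Theorem~1.4.

\begin{theorem}\label{thm:bernoulli}
Let $n\ge2$, and let $M\in\RR^{r\times n}$ have independent $\mathrm{Ber}(p)$ entries, where $pr\ge1100\log n$. With probability at least $1-3/n^2$, for every set $B$ of at most $r/98$ rows there is a set $C$ of at most $7|B|/(pr)$ coordinates such that $\norm{x_{C^c}}_1\le\frac7{2pr}\norm{M_{B^c}x}_1$ for all $\frac1{14p}$-sparse $x$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:erasure}, it suffices that $M$ be a $(d,\tau)$-expander for $d=pr/7\ge156\log n$ and $\tau=1/(14p)$. A column sum is binomial with mean $7d$, so by the Chernoff bound it exceeds $8d$ with probability at most $e^{-d/21}\le n^{-3}$. If $|T|=j\le2\tau$, then $|N(T)|$ is binomial with mean $r(1-(1-p)^j)\ge rpj(1-pj/2)\ge6.5dj$. It is therefore below $6dj$ with probability at most $e^{-dj/52}\le n^{-3j}$. A union bound over the $n$ columns, and the at most $n^j$ sets of each size $j$, finishes the proof.
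\end{proof}

\section{Structure Lemma for All Preconditioners}\label{sec:structure}

\subsection{The Hard Instance}\label{sec:instance}

Fix $\gamma\in(0,1)$ and $\ell\ge1$. From now on implicit constants depend only on $\gamma$ and $\ell$, and $n$ is large in terms of them. Take $r,\Delta,\tau$ and $M$ from Lemma~\ref{lem:exists}, and set
\[
\delta=n^{-\ell},\qquad\epsilon=\delta^2/n^2,\qquad t=\lceil(2n/\tau)\log(1/\epsilon)\rceil=O(\log n).
\]
Let $z\in\RR^{r+n}$ have a uniformly random support of size $t$, with independent $\mathrm{Unif}[-1,1]$ entries on that support. Define
\[
A=\begin{bmatrix}M\\ \epsilon I_n\end{bmatrix},\qquad
\Sigma=(A^TA)^{-1}=(M^TM+\epsilon^2I_n)^{-1},\qquad w^*=A^Tz,
\]
and let $\mathcal D$ be the law of $w^*$.

Every signal is $t\Delta$-sparse, and $t\Delta=O(\log n)$. Since $\norm{M}_F\le8n$, the condition number of $\Sigma$ is at most $1+64n^2/\epsilon^2=\poly(n)$. Since $r+n\le2n$, every fixed set $U\subseteq[r+n]$ with $|U|\ge\tau$ satisfies
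\begin{equation}\label{eq:hit}
\Pr[\supp(z)\cap U=\emptyset]\le\Big(1-\frac\tau{2n}\Big)^t\le\epsilon .
\end{equation}

\subsection{Bounding the Columns Orthogonal to the Signal}

\begin{lemma}[Structure Lemma]\label{lem:structure}
Let $S$ be a preconditioner with columns $s_1,\dots,s_L$, and let $J=\{j:\ip{s_j}{w^*}=0\}$. There is a set $C\subseteq[n]$, not depending on $w^*$, such that $|C|\le\tau$ and, with probability at least $1-3\delta$ over $w^*\sim\mathcal D$,
\begin{equation}\label{eq:structure}
W:=\sum_{j\in J}\norm{(s_j)_{C^c}}_1<\frac{2n}{\delta^2}\norm{S^Tw^*}_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H\subseteq[r+n]$ consist of the $\tau$ indices $a$ with the largest values of $\norm{S^TA_a}_1$, breaking ties arbitrarily. Let $\theta$ be the smallest of these $\tau$ values. Then $\theta>0$, because $A$ has at least $n$ nonzero rows and $\ker(S^T)=\{0\}$. Apply Lemma~\ref{lem:erasure} with $d=1$ and $B=H\cap[r]$ to get a set $C_0$ with $|C_0|\le|B|$. Put $C=C_0\cup\{i\in[n]:r+i\in H\}$, so that $|C|\le|H|=\tau$. We compare both sides of \eqref{eq:structure} with $\theta$.

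\paragraph{The left side.} We claim that every fixed $x\in\RR^n$ satisfies
\begin{equation}\label{eq:column}
\Pr[\ip{x}{w^*}=0]\cdot\norm{x_{C^c}}_1\le\norm{A_{H^c}x}_1 .
\end{equation}
If $x$ is $\tau$-sparse, this follows from Lemma~\ref{lem:erasure}, since $C\supseteq C_0$ and $M_{B^c}$ is a submatrix of $A_{H^c}$. Otherwise $Ax$ has more than $\tau$ nonzero entries. Given that $\supp(z)$ meets $\supp(Ax)$, the number $\ip{x}{w^*}=\ip{Ax}{z}$ is almost surely nonzero. So by \eqref{eq:hit}, the probability in \eqref{eq:column} is at most $\epsilon$. Moreover $\epsilon\norm{x_{C^c}}_1\le\norm{A_{H^c}x}_1$, since $\epsilon e_i$ is a row of $A_{H^c}$ for each $i\notin C$. This proves the claim.

Summing \eqref{eq:column} over the columns of $S$ gives
\[
\EE W\le\sum_{j=1}^L\sum_{a\notin H}|\ip{A_a}{s_j}|=\sum_{a\notin H}\norm{S^TA_a}_1\le2n\theta .
\]
By Markov's inequality, $W<2n\theta/\delta$ with probability at least $1-\delta$.

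\paragraph{The right side.} By \eqref{eq:hit}, with probability at least $1-\epsilon$ the support of $z$ contains some $a\in H$. Condition on such a support and on all entries of $z$ except $z_a$. Then $S^Tw^*=b+z_aS^TA_a$ for a fixed vector $b$, and $\norm{S^TA_a}_1\ge\theta$. By the triangle inequality, any two values of $z_a$ that make $\norm{S^Tw^*}_1<\delta\theta$ differ by less than $2\delta$. Such values therefore have probability at most $\delta$.

\medskip
Altogether, with probability at least $1-2\delta-\epsilon\ge1-3\delta$, we have both $W<2n\theta/\delta$ and $\norm{S^Tw^*}_1\ge\delta\theta$. These imply \eqref{eq:structure}.
\end{proof}

\section{Failure of the Preconditioned Lasso}\label{sec:failure}

\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1)$ and $\ell\ge1$, and let $n$ be sufficiently large. There are a positive-definite $\Sigma\in\RR^{n\times n}$ of condition number $\poly(n)$ and a distribution $\mathcal D$ over $O(\log n)$-sparse signals such that the following holds for every $L$, every preconditioner $S\in\RR^{n\times L}$, and every positive integer $m\le(1-\gamma)n$. With probability at least $1-3n^{-\ell}$ over $w^*\sim\mathcal D$,
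\[
\Pr_X\Big[w^*\in\argmin_{w:\,Xw=Xw^*}\norm{S^Tw}_1\Big]\le4e^{-\gamma^2n/128},
\]
where $X$ has $m$ independent $N(0,\Sigma)$ rows.
\end{theorem}

\begin{proof}
Take $\Sigma$ and $\mathcal D$ from Section~\ref{sec:instance}, and $C$, $J$ and $W$ from Lemma~\ref{lem:structure}. Fix any $w^*=A^Tz$ satisfying \eqref{eq:structure}, so that only $X$ is random. Define
\[
u=\sum_{j\notin J}\sign(\ip{s_j}{w^*})\,s_j,\qquad
V=\{v\in\RR^n: Mv=0,\ v_C=0,\ \ip uv=0\}.
\]
The subspace $V$ does not depend on $X$, and its dimension is $q\ge n-r-\tau-1\ge(1-\gamma/2)n$.

\paragraph{A tiny feasible point in $V$.} Let the columns of $Q\in\RR^{n\times q}$ be an orthonormal basis of $V$. Since $MQ=0$, we have $Q^T\Sigma Q=\epsilon^{-2}I_q$. Thus $G=\epsilon XQ$ is an $m\times q$ matrix with independent $N(0,1)$ entries. Also $\sqrt q-\sqrt m\ge(q-m)/(2\sqrt n)\ge\gamma\sqrt n/4$. By Theorem~\ref{thm:rmt} applied to $G^T$, all $m$ singular values of $G$ are at least $\gamma\sqrt n/8$, except with probability $2e^{-\gamma^2n/128}$.

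The entries of $Xw^*$ are independent centered Gaussians of variance $z^TA(A^TA)^{-1}A^Tz$. This is at most $\norm z_2^2\le t$, because $A(A^TA)^{-1}A^T$ is an orthogonal projection. By Theorem~\ref{thm:rmt} for a single column, $\norm{Xw^*}_2\le3\sqrt{tn}$, except with probability $2e^{-n/2}$.

Both bounds hold with probability at least $1-4e^{-\gamma^2n/128}$, and we show that the program then fails. Let $v=\epsilon QG^\dagger Xw^*\in V$, where $G^\dagger$ is the pseudoinverse. Then $Xv=GG^\dagger Xw^*=Xw^*$. Since $\epsilon=\delta^2/n^2$ and $t=O(\log n)$,
\[
\norm v_\infty\le\norm v_2\le\epsilon\cdot\frac8{\gamma\sqrt n}\cdot3\sqrt{tn}=\frac{24\epsilon\sqrt t}\gamma\le\frac{\delta^2}{2n}.
\]
As $v_C=0$, inequality \eqref{eq:structure} now gives
\begin{equation}\label{eq:cheap}
\sum_{j\in J}|\ip{s_j}v|\le\frac{\delta^2}{2n}\,W<\norm{S^Tw^*}_1 .
\end{equation}

\paragraph{Moving towards $v$.} The point $w=(1-\eta)w^*+\eta v$ is feasible for every $\eta$. Choose $\eta>0$ so small that $\ip{s_j}w$ has the same sign as $\ip{s_j}{w^*}$ for all $j\notin J$. Using $\ip u{w^*}=\norm{S^Tw^*}_1$ and $\ip uv=0$, and then \eqref{eq:cheap}, we obtain
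\[
\norm{S^Tw}_1=\ip uw+\eta\sum_{j\in J}|\ip{s_j}v|
=(1-\eta)\norm{S^Tw^*}_1+\eta\sum_{j\in J}|\ip{s_j}v|<\norm{S^Tw^*}_1 .
\]
So $w^*$ is not a minimizer.
\end{proof}

\begin{remark}
By a union bound, all members of any fixed family of at most $n^{\ell-1}$ preconditioners fail together with probability $1-O(1/n)$. Choosing among them after seeing the samples therefore does not help. This consequence was drawn in \cite{KKMR22} for invertible preconditioners, and it now holds for every width.
\end{remark}

\end{document}
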